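\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\title[A sieve proof of Ore's theorem]{A sieve proof of Ore's theorem on subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subfactor; planar algebra; biprojection; distributive lattice; conditional expectation; finite group}

\begin{document}

\begin{abstract}
By a theorem of Ore, if an interval of finite groups $[H,G]$ is distributive, then one coset of $H$ generates $G$. Palcoux extended this to irreducible subfactor planar algebras: if the biprojection lattice is distributive, then the identity is generated by one minimal $2$-box projection. He proved it first for central biprojections, and later in general. We give a short direct proof of the general statement. Starting from the identity, we remove the part lying under each coatom in turn, and a two-line computation with conditional expectations shows that something always remains. The same sieve proves the dual Ore theorem for finite groups.
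\end{abstract}

\maketitle

\section{Introduction}

The index $|M:N|$ of a subfactor $(N\subseteq M)$, introduced by Jones \cite{jo2}, extends the index of a subgroup. The analogy reaches the lattices too. The intermediate subfactors of $(R\subseteq R\rtimes G)$ correspond to the subgroups of the finite group $G$ \cite{nk}, and those of any irreducible finite index subfactor appear in its planar algebra as the biprojections \cite{bi}. So it makes sense to look for subfactor versions of results on subgroup lattices, such as this one from 1938.

\begin{theorem}[Ore, {\cite[Theorem 7]{or}}]\label{introore}
For every distributive interval of finite groups $[H,G]$, some $g\in G$ satisfies $\langle H,g\rangle=G$.
\end{theorem}

Palcoux \cite{p1} calls an irreducible subfactor planar algebra \emph{w-cyclic} when its identity biprojection is generated by one minimal $2$-box projection. His main result is the following.

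\begin{theorem}[Palcoux, {\cite[Theorems 1.5 and 4.26]{p1}}]\label{introcentral}
Let $\mathcal P$ be an irreducible subfactor planar algebra. If its biprojection lattice is distributive and consists of central projections, then $\mathcal P$ is w-cyclic.
\end{theorem}

\noindent He conjectured that centrality is superfluous, and then proved it:

\begin{theorem}[Palcoux, {\cite[Theorem 1.2]{p2}}]\label{intromain}
Theorem \ref{introcentral} remains true when the biprojections are not assumed central.
\end{theorem}

The proofs in \cite{p1} and \cite{p2}, the only ones we know, follow a common plan. They reduce to a boolean lattice through Birkhoff's representation theorem, and then run an induction over intermediate planar algebras. This requires isomorphisms between the $2$-box spaces of those planar algebras and subalgebras of the original one, together with several lemmas carrying minimal projections and generated biprojections across. Both proofs also rest on Liu's Schur product theorem and his calculus of supports of coproducts \cite{li}.

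\begin{question}
Can a generator be written down directly, inside the original $2$-box space?
\end{question}

It can. Let $b_1,\dots,b_n$ be the coatoms of the biprojection lattice, and sieve them out one after the other:
\begin{equation}\label{sieve}
p_0=\id,\qquad p_i=p_{i-1}-(p_{i-1}\wedge b_i)\quad(1\le i\le n).
\end{equation}
We show that $p_n\neq0$ in the distributive case, and that \emph{every} minimal projection under $p_n$ generates the identity. This proves Theorems \ref{introcentral} and \ref{intromain} at once. The whole argument consists of Lemma \ref{coatoms}, Lemma \ref{key} and the proof of Theorem \ref{main}. It uses no boolean reduction, no intermediate planar algebra and no coproduct. Its only inputs are the dictionary between planar algebras and subfactors, which \cite{p1,p2} also use throughout, and the first properties of Jones projections.

The closest earlier argument is that of \cite{p2}. Once unwound, its induction descends a chain of intermediate subfactors, as ours implicitly does, but it finds a minimal generator in a new planar algebra at each step. We ask for minimality only at the end. For central biprojections, $p_n$ is the complement of the support of $\sum_i b_i$. Its trace is computed in \cite[Proposition 6.1]{p3}, and its nonvanishing is deduced in that paper from Theorem \ref{introcentral}. Here the deduction goes the other way.

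Section \ref{groups} presents the sieve for groups, as a model. Sections \ref{ext} and \ref{app} are complements which the main proof does not need. They weaken the lattice hypothesis and give a short proof of the dual version of Theorem \ref{introore}.

\tableofcontents

\section{Ore's theorem on finite groups}\label{groups}

\subsection{Basics on lattices}
A lattice has \emph{finite height} if the lengths of its chains are bounded. It then has a greatest element $\hat1$, which we take as the value of the empty meet. Every other element lies below a \emph{coatom}, that is, an element maximal among those different from $\hat1$. \emph{Atoms} are the coatoms for the reverse order. A lattice is \emph{distributive} if $a\vee(b\wedge c)=(a\vee b)\wedge(a\vee c)$ for all $a,b,c$; the reverse lattice is then distributive too.

\begin{lemma}\label{coatoms}
A distributive lattice of finite height has finitely many coatoms, and any enumeration $b_1,\dots,b_n$ of them satisfies
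\begin{equation}\label{cond}
b_1\wedge\dots\wedge b_{i-1}\not\le b_i\qquad(1\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
For distinct coatoms $b_1,\dots,b_i$ we have
$$b_i\vee\bigwedge_{j<i}b_j=\bigwedge_{j<i}(b_i\vee b_j)=\hat1\neq b_i,$$
which gives \eqref{cond}. Thus the successive meets strictly decrease, so the height bounds the number of coatoms.
\end{proof}

\subsection{The sieve on an interval of finite groups}
Here $[H,G]$ is the lattice of subgroups of $G$ containing $H$. The argument below is of a kind familiar from the study of coverings of groups by subgroups, for which see \cite{bfs}.

\begin{proof}[Proof of Theorem \ref{introore}]
Let $K_1,\dots,K_n$ be the coatoms of $[H,G]$, and put $X_i=G\setminus(K_1\cup\dots\cup K_i)$, so that $X_0=G$. By Lemma \ref{coatoms}, some $x_i\in G$ lies in $K_1,\dots,K_{i-1}$ but not in $K_i$. If $g\in X_{i-1}$, then $x_ig\in X_{i-1}$ too. The elements $g$ and $x_ig$ are not both in $K_i$, so one of them is in $X_i$. Hence $X_n\neq\emptyset$. For $g\in X_n$, no coatom contains $\langle H,g\rangle$, so this subgroup is $G$.
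\end{proof}

\noindent The point is that a nonempty subset of a subgroup $K$ can be invariant only under elements of $K$. Lemma \ref{key} says the same for subfactors.

\section{Subfactor planar algebras and biprojections}

\subsection{Basics on Jones projections}
Every subfactor planar algebra is the planar algebra $\mathcal P=\mathcal P(N\subseteq M)$ of a finite index inclusion of ${\rm II}_1$ factors \cite{po,jo4}. As in \cite{p1,p2}, we fix such an inclusion and assume it irreducible, i.e.\ $N'\cap M=\mathbb C$. The facts recalled in this subsection can be found in \cite{jo2,js}.

Let $M$ act on $L^2(M)$ by left multiplication. Let $M_1$ be the basic construction, $\tr$ its faithful normalized trace, and $E_M:M_1\to M$ the trace-preserving conditional expectation, which is an $M$-$M$-bimodule map. The $2$-box space $\mathcal P_{2,+}=N'\cap M_1$ is a finite dimensional von Neumann algebra, with unit $\id$. For $a\in\mathcal P_{2,+}$, the element $E_M(a)$ commutes with $N$, so irreducibility gives
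\begin{equation}\label{scalar}
E_M(a)=\tr(a)1.
\end{equation}
For projections $p$ and $q$, we write $p\wedge q$ for the projection onto the intersection of their ranges. It belongs to every von Neumann algebra containing $p$ and $q$.

By irreducibility, every von Neumann algebra $K$ with $N\subseteq K\subseteq M$ is a factor. These \emph{intermediate subfactors} form a lattice whose meet is the intersection. Let $E_K:M\to K$ be the trace-preserving conditional expectation. The \emph{Jones projection} $e_K$, from $L^2(M)$ onto $L^2(K)$, belongs to $\mathcal P_{2,+}$, commutes with $K$, and satisfies
\begin{equation}\label{jones}
e_Kxe_K=E_K(x)e_K\qquad(x\in M).
\end{equation}

\subsection{On the biprojections}
A nonzero projection of $\mathcal P_{2,+}$ is a \emph{biprojection} when its Fourier transform is proportional to a projection. We use this notion only through the following description.

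\begin{theorem}[Bisch, \cite{bi}]\label{bisch}
The map $K\mapsto e_K$ is an order isomorphism from the intermediate subfactors of $(N\subseteq M)$ onto the biprojections of $\mathcal P_{2,+}$.
\end{theorem}

\noindent The biprojection lattice has greatest element $\id=e_M$, and it has finite height because $\mathcal P_{2,+}$ is finite dimensional.

For $p=e_K$, the next lemma is an observation of Jones \cite[\S3.1]{jo2}. Irreducibility lets it pass to subprojections.

\begin{lemma}\label{key}
Let $K$ be an intermediate subfactor and $p\in\mathcal P_{2,+}$ a nonzero projection with $p\le e_K$. If $x\in M$ commutes with $p$, then $x\in K$.
\end{lemma}

\begin{proof}
By \eqref{jones} and $e_Kp=p$,
$$E_K(x)p=e_Kxp=e_Kpx=px=xp.$$
Applying $E_M$ and \eqref{scalar} gives $\tr(p)E_K(x)=\tr(p)x$, and $\tr(p)>0$.
\end{proof}

\section{Ore's theorem on subfactor planar algebras}

\subsection{The w-cyclic property}
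\begin{definition}[\cite{li,p1}]
The biprojection $\langle u\rangle$ \emph{generated} by a nonzero projection $u\in\mathcal P_{2,+}$ is the least biprojection above $u$. We say that $\mathcal P$ is \emph{w-cyclic} if $\langle u\rangle=\id$ for some minimal projection $u$ of $\mathcal P_{2,+}$.
\end{definition}

\noindent In particular, $\langle u\rangle=\id$ as soon as $u$ lies under no coatom of the biprojection lattice.

\subsection{The main result}
\begin{theorem}\label{main}
Let $\mathcal P$ be an irreducible subfactor planar algebra whose biprojection lattice is distributive, with coatoms $b_1,\dots,b_n$. Then the projection $p_n\in\mathcal P_{2,+}$ defined by \eqref{sieve} is nonzero, and $\langle u\rangle=\id$ for every minimal projection $u\le p_n$. In particular, $\mathcal P$ is w-cyclic.
\end{theorem}

\begin{proof}
Write $b_i=e_{K_i}$. We have $p_0\neq0$; suppose that $p_{i-1}\ne0$. By Lemma \ref{coatoms}, some $x\in M$ lies in $K_1,\dots,K_{i-1}$ but not in $K_i$. It commutes with $\id,b_1,\dots,b_{i-1}$, hence with $p_{i-1}$, which belongs to the von Neumann algebra they generate. As $x\notin K_i$, Lemma \ref{key} gives $p_{i-1}\not\le b_i$, that is, $p_i\neq0$. Therefore $p_n\neq0$.

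By finite dimensionality, $\mathcal P_{2,+}$ has minimal projections under $p_n$; let $u$ be any of them. Then $u\le p_i\le p_{i-1}$ for each $i$. If $u\le b_i$, then $u\le p_{i-1}\wedge b_i$, which is orthogonal to $p_i$, a contradiction. So $u$ lies under no coatom, and $\langle u\rangle=\id$.
\end{proof}

\noindent This proves Theorem \ref{intromain}, and with it Theorem \ref{introcentral}. It applies in particular to the \emph{cyclic} subfactor planar algebras of \cite{p1}, whose biprojection lattices are distributive by definition.

\begin{remark}
In the setting of Theorem \ref{introcentral}, the sieve reads
$$p_n=(\id-b_1)\cdots(\id-b_n).$$
A minimal projection is either under a given central projection or orthogonal to it. So in this case the minimal projections generating the identity are exactly those under $p_n$.
\end{remark}

\section{Extension beyond distributive lattices}\label{ext}

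The proof of Theorem \ref{main} uses distributivity only through the conclusion of Lemma \ref{coatoms}. It therefore establishes the following statement.

\begin{theorem}\label{general}
An irreducible subfactor planar algebra is w-cyclic whenever the coatoms of its biprojection lattice have an enumeration $b_1,\dots,b_n$ satisfying \eqref{cond}.
\end{theorem}

This contains two results which had separate proofs. Following \cite{p1}, a finite lattice is \emph{top boolean} if the interval $[t,\hat1]$ is boolean, where $t$ is the meet of the coatoms.

\begin{corollary}[{\cite[Theorem 5.9]{p2}, \cite[Corollary 5.4]{p1}}]
If the biprojection lattice of $\mathcal P$ is top boolean, or has at most two coatoms, then $\mathcal P$ is w-cyclic.
\end{corollary}

\begin{proof}
In the first case, apply Lemma \ref{coatoms} to $[t,\hat1]$, which has the same coatoms as the whole lattice. In the second, \eqref{cond} holds because distinct coatoms are incomparable.
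\end{proof}

\begin{remark}
Realizing $\mathcal P$ by a subfactor is a convenience: the sieve can also be justified inside the planar algebra. Let $*$ be the coproduct, $\star$ the adjoint and $\delta$ the loop parameter. For $x,y\in\mathcal P_{2,+}$ we have $(x*y)^\star=x^\star*y^\star$ and, by irreducibility, $x*\id=\delta\tr(x)\id$ and $\tr(x*y)=\delta\tr(x)\tr(y)$. The exchange relations \cite{la} for a biprojection $b$ and for its Fourier transform give
\begin{gather}
b\,(x*(by))=(bx)*(by)=b\,((bx)*y),\label{ex1}\\
b*(x\,(b*y))=(b*x)(b*y).\label{ex2}
\end{gather}
Consider the biprojection $q=b_1\wedge\dots\wedge b_{i-1}$, and put $\lambda=\delta\tr(q)$. By \eqref{ex2}, the elements $a$ with $q*a=\lambda a$ form a $\star$-subalgebra. It contains each biprojection $b\ge q$, since $q*b=b\,(q*\id)=\lambda b$ by \eqref{ex1}. Hence it contains $p=p_{i-1}$. If $0\neq p\le b_i$, then \eqref{ex1} gives
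$$(b_iq)*p=b_i\,(q*p)=\lambda p.$$
Taking traces, $\tr(b_iq)=\tr(q)$, so $q\le b_i$, contrary to \eqref{cond}. Thus $p_{i-1}\neq0$ implies $p_i\neq0$, as before.
\end{remark}

\section{Application to finite groups}\label{app}

For a representation $V$ of $G$, let $V^H$ be the space of $H$-fixed vectors, and $G_{(V^H)}$ the subgroup of elements fixing all of them. The following dual of Theorem \ref{introore} was conjectured in \cite{p1}. It was deduced from Theorem \ref{intromain} in \cite{p2}, and proved with induced representations in \cite{p4}. Running the sieve in the group algebra gives it directly.

\begin{theorem}[Palcoux]
For every distributive interval of finite groups $[H,G]$, some irreducible complex representation $V$ of $G$ satisfies $G_{(V^H)}=H$.
\end{theorem}

\begin{proof}
For a subgroup $K$, let $b_K=|K|^{-1}\sum_{k\in K}k$, a projection of the finite dimensional ${\rm C}^\star$-algebra $\mathbb CG$. Let $K_1,\dots,K_n$ be the atoms of $[H,G]$, and put
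$$p_0=b_H,\qquad p_i=p_{i-1}-(p_{i-1}\wedge b_{K_i}).$$
Then $p_{i-1}\in\mathbb CL$, where $L=\langle H,K_1,\dots,K_{i-1}\rangle$. Lemma \ref{coatoms}, for the reverse order, provides $g\in K_i\setminus L$. If $p_i=0$, then $p_{i-1}\le b_{K_i}$, so $gp_{i-1}=p_{i-1}$. The two sides are supported on the disjoint cosets $gL$ and $L$, so $p_{i-1}=0$. Since $p_0\ne0$, it follows that $p_n\neq0$.

Choose an irreducible unitary representation $V$ with $p_nV\neq0$, and a nonzero vector $v\in p_nV\subseteq V^H$. If $K_i$ fixed $v$, then $v$ would lie in $(p_{i-1}\wedge b_{K_i})V$ as well as in the orthogonal subspace $p_iV$, which is impossible. So the stabilizer $G_v$ contains $H$ but no atom of $[H,G]$, and $H\subseteq G_{(V^H)}\subseteq G_v=H$.
\end{proof}

\end{document}
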